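\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\Gm}{\mathbb{G}_{\mathbf m}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakb}{\mathfrak{b}}
\newcommand{\frakn}{\mathfrak{n}}
\newcommand{\frakK}{\mathfrak{K}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\sfO}{\mathsf{O}}
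\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Coh}{\mathsf{Coh}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\simto}{\xrightarrow{\sim}}
\newcommand{\ttimes}{\mathbin{\widetilde{\times}}}

\begin{document}

\title[Linear Koszul duality for loop groups]{Linear Koszul duality for loop groups: double affine Hecke algebras, category $\calO$ and Coulomb branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a monoidal linear Koszul duality for convolution categories attached to lattices in representations of loop groups and Kac--Moody groups. It categorifies the Iwahori--Matsumoto involution of double affine Hecke algebras, and of their analogues in every symmetrizable type. We define a derived category $\calO$ for the double loop group by means of coherent sheaves, prove that its standard objects form a full exceptional collection, and show that the duality preserves them. Finally, we prove that the category of Koszul-perverse sheaves, and hence the canonical basis of a quantized $K$-theoretic Coulomb branch, is independent of the polarization.
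\end{abstract}

\maketitle

\section{Introduction}

\subsection{Linear Koszul duality}

The linear Koszul duality of Mirkovi\'c and Riche \cite{MR1} relates graded coherent sheaves on the derived intersection of two subbundles to those on the derived intersection of their annihilators. In \cite{MR2} they prove that it respects convolution on fiber products $F\times_V F$, where $V$ is a finite-dimensional vector space and $F\subset V\times X$ is a subbundle over a smooth proper variety. For the Springer resolution this yields the Iwahori--Matsumoto involution of the affine Hecke algebra.

The same paper announces an extension to double affine Hecke algebras. It also suggests that this extension should be the Koszul duality of a category $\calO$ for the double loop group, which remained to be defined. To our knowledge the extension has not appeared. In that situation the flag variety is a union of singular projective varieties, and the Steinberg variety has infinitely many classical and infinitely many derived directions, so the arguments of \cite{MR2} do not apply.

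\subsection{Linear Koszul duality for lattices}

Let $\calG$ be a group ind-scheme and $P$ an affine subgroup with $\calG/P$ ind-projective. Let $V$ be a representation of $\calG$ on a Tate vector space. For $P$-stable lattices $F_1,F_2\subset V$, let $\sfD_V(F_1,F_2)$ be the derived category of $\Gm$-equivariant coherent sheaves on the derived fiber product
\[
[F_1/P]\times_{[V/\calG]}[F_2/P].
\]
Our main result, Theorem~\ref{thm:main}, provides equivalences
\[
\kappa:\sfD_V(F_1,F_2)\simto\sfD_{V^*}(F_1^\perp,F_2^\perp)
\]
compatible with convolution, with its associativity constraint, and with units. One may also dualize only a direct summand of $V$.

\subsection{The double affine Iwahori--Matsumoto involution}

Let $\calG$ be a symmetrizable Kac--Moody group, $V$ its completed Lie algebra, and $\frakn\subset\frakb$ the usual lattices. Then $\sfD_V(\frakn,\frakn)$ and $\sfD_V(\frakb,\frakb)$ both categorify the affine Hecke algebra $\calH$ of Garland and Grojnowski \cite{GG}. For $\calG$ of affine type, $\calH$ is a double affine Hecke algebra, and a realization in $K$-theory was obtained by Varagnolo and Vasserot \cite{VV}. Theorem~\ref{thm:IM} gives a monoidal equivalence
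\[
\frakK:\sfD_V(\frakn,\frakn)\simto\sfD_V(\frakb,\frakb)^{\mathrm{op}}
\]
which induces the Iwahori--Matsumoto involution of $\calH$.

\subsection{Category $\calO$ of the double loop group}

In finite type, Bezrukavnikov's theorem \cite{Be} shows that $\sfO=\sfD_V(\frakn,\frakb)$ is a graded version of the derived category of Iwahori-constructible sheaves on the affine flag variety of the Langlands dual group. We take $\sfO$ as the definition of the graded derived category $\calO$ of the dual loop group in every type. For affine $\calG$ that group is a double loop group.

We prove that $\sfO$ has finite-dimensional morphism spaces and a full exceptional collection indexed by the double affine Weyl group (Theorem~\ref{thm:wakimoto}). Its part over the Tits cone categorifies the Iwahori--Hecke algebra of the $p$-adic Kac--Moody group \cite{BKP,BGR}. This part has a full exceptional collection of standard objects $\Delta_x$, one for each Iwahori double coset (Theorem~\ref{thm:standard}). A normalization of $\kappa$ sends them to the standard objects of $\sfD_V(\frakb,\frakn)$ (Theorem~\ref{thm:O}). This is the form that Koszul duality takes for Kac--Moody flag varieties in \cite{BY}.

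These are statements about triangulated categories of coherent sheaves. We do not compare $\sfO$ with constructible sheaves on the double affine flag variety, whose theory is not yet well understood (see the introduction of \cite{DLM}). Nor do we claim that $\sfO$ is the derived category of a highest weight category.

\subsection{Coulomb branches}

To a representation $N$ of a reductive group $G$, Cautis and Williams \cite{CW} attach a monoidal abelian category of Koszul-perverse sheaves. Its simple objects form a canonical basis of the quantized $K$-theoretic Coulomb branch. The gauge theory that this category describes depends only on $N\oplus N^*$. For the homological Coulomb branch algebra, independence of the choice of $N$ is proved in \cite{BFN}. Theorem~\ref{thm:coulomb} proves it for the monoidal category and for the canonical basis.

\subsection{The role of Clifford algebras}

We identify both sides of the duality with one category of coherent modules over a sheaf of Clifford algebras on $\calG/P$. Such a description of Koszul-perverse sheaves is announced in the introduction of \cite{CW}; the underlying equivalence is a form of symmetric--exterior Koszul duality. What we add is an explicit formula for the product of Clifford modules and for its associator. Both formulas are invariant when $V$ is replaced by $V^*$ and the order of the factors is reversed. The argument is an odd analogue of the Morita equivalences of fusion categories obtained by dualizing an abelian normal subgroup \cite{Na}. It needs no smoothness, and it passes directly to infinite dimensions.

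\subsection{Organization of the paper}

Section~\ref{sec:local} treats bundles of finite rank. Section~\ref{sec:convolution} proves the main theorem, and Section~\ref{sec:coulomb} applies it to Coulomb branches. Section~\ref{sec:O} studies the category $\sfO$. In Section~\ref{sec:IM} we compute the duality on standard objects and deduce the Iwahori--Matsumoto involution.

\subsection{Notation}

We work over $\C$. Modules have a cohomological degree, which governs signs, and an internal degree. The sum of the two is the \emph{total degree}. Differentials have bidegree $(1,0)$, and $\la1\ra$ raises internal degrees by one. We put $\Hom^\bullet(M,N)=\bigoplus_{i,j}\Hom(M,N[i]\la j\ra)$. ``Generated'' means generated under cones and both shifts. Monoidal structures are understood at the level of triangulated categories.

Vector bundles are identified with their sheaves of sections. If $x$ acts on a factor $Y$ of a tensor product, $x_Y$ is the induced operator on the product. For a linear form $\xi$ and a linear map $f$ we write $\xi f=\xi\circ f$.

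\section{Clifford Modules and Derived Intersections}
\label{sec:local}

In this section $X$ is a separated scheme of finite type with an action of an affine group scheme $P$. All sheaves are quasi-coherent and $P$-equivariant. We fix a vector bundle $E$ and subbundles $F_1,F_2,\dots$ of $E$.

\subsection{Two categories}

Put $A=\Sym(E^*)$, with $E^*$ in bidegree $(0,1)$. Let $B_i=A\otimes\bigwedge F_i^\perp$ be the Koszul resolution of $\Sym(F_i^*)$. Its generator $\bar\xi$, for $\xi\in F_i^\perp$, has bidegree $(-1,1)$ and satisfies $d\bar\xi=\xi$. Then $B_{ij}=B_i\otimes_AB_j$ is the algebra of functions on the derived intersection of $F_i$ and $F_j$. Let $\sfD_E(F_i,F_j)$ be the derived category of $B_{ij}$-dg-modules whose cohomology is locally finitely generated over $A$.

Let $C_{ij}$ be the Clifford algebra generated by $x\in F_i$, in bidegree $(1,-1)$, and $\xi\in F_j^\perp$, in bidegree $(-1,1)$, with zero differential and relations
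\[
x^2=\xi^2=0,\qquad x\xi+\xi x=\xi(x).
\]
It is concentrated in total degree zero. Hence, after the usual change of signs, a $C_{ij}$-dg-module is a complex of graded $C_{ij}$-modules, indexed by total degree. Let $\sfC_E(F_i,F_j)$ be the bounded derived category of $\calO_X$-coherent graded $C_{ij}$-modules.

\subsection{Projectors}

Locally on $X$ we can choose projectors $p_i:E\to F_i$; we put $q_i=1-p_i$. Two choices differ by an element of $\Hom(E/F_i,F_i)$. We will define objects for each choice, together with transitive isomorphisms between the choices which commute with base change. Such objects glue, and they inherit $P$-equivariance.

Suppose that $\bigwedge F_i^\perp$ acts on $Y$ and that $\bigwedge F_j$ acts on $Y'$. For $h=\sum\eta_a\otimes x_a$ in $\Hom(E/F_i,F_j)=F_i^\perp\otimes F_j$, put
\[
h^{Y,Y'}=\sum(\eta_a)_Y(x_a)_{Y'}.
\]
These operators are nilpotent, have bidegree $(0,0)$, and commute with one another. If $A$ acts on $Y$ and $f=\sum y_a\otimes x_a\in\Hom(E,F_j)$, put $\partial_{Y'}(f)=\sum(y_a)_Y(x_a)_{Y'}$. With $g=\exp(h^{Y,Y'})$ we have
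\begin{equation}
\label{eq:conj}
\begin{gathered}
g^{-1}x_Yg=x_Y+(hx)_{Y'},\qquad g^{-1}\xi_{Y'}g=\xi_{Y'}-(\xi h)_Y,\\
g^{-1}d_Yg=d_Y+\partial_{Y'}(h).
\end{gathered}
\end{equation}
The first two formulas hold when $Y$, respectively $Y'$, is a Clifford module. The third holds when $Y$ is a $B_i$-dg-module, with $\eta$ acting by $\bar\eta$. In each case the correction term is the commutator with $h^{Y,Y'}$, and it commutes with $h^{Y,Y'}$.

\subsection{The Koszul functor}

For a $C_{12}$-dg-module $M$ put $\bK(M)=B_1\otimes M$, with differential and action of $\bar\xi$, for $\xi\in F_2^\perp$, given by
\[
d=d_{B_1}+d_M+\partial_M(p_1),\qquad \bar\xi\mapsto\overline{\xi q_1}+\xi_M .
\]
The anticommutator of these two operators is $\xi q_1+\xi p_1=\xi$, so $\bK(M)$ is a $B_{12}$-dg-module. By \eqref{eq:conj}, $\exp(-h^{B_1,M})$ is an isomorphism from the module defined by $p_1$ to the module defined by $p_1+h$. Thus $\bK$ is globally defined.

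\begin{prop}
\label{prop:K}
The functor $\bK$ induces an equivalence $\sfC_E(F_1,F_2)\simto\sfD_E(F_1,F_2)$. The complex of $\calO_X$-modules underlying $\bK^{-1}(K)$ is $\calO_X\otimes^L_{B_1}K$.
\end{prop}

\begin{proof}
Put $S=\Sym(F_1^*)$ and $\bar B=S\otimes_AB_2$. Since $B_{12}\to\bar B$ is a quasi-isomorphism, we may work with $\bar B$-dg-modules. Let $(x_a)$ and $(y_a)$ be dual local bases of $F_1$ and $F_1^*$. Put $\bar\bK(M)=S\otimes_{B_1}\bK(M)=S\otimes M$. Its differential is $d_M+\sum y_a(x_a)_M$, and $\bar\xi$ acts by $\xi_M$.

Consider modules whose internal degrees are bounded below. Filtering $M$ by internal degree gives filtrations of $\bK(M)$ and $\bar\bK(M)$ which are finite in each internal degree, with subquotients $B_1\otimes M_j$ and $S\otimes M_j$. So both functors preserve quasi-isomorphisms, and $\bK(M)\to\bar\bK(M)$ is a quasi-isomorphism. Moreover the cohomology is finitely generated over $S$ when $M$ is coherent.

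For a $\bar B$-dg-module $K$ let $\bL(K)=\bigwedge F_1^*\otimes K$ be the Koszul complex, with differential $d_K+\sum y_a\iota_{x_a}$, where $\iota$ is contraction. It computes $\calO_X\otimes_S^LK$. It is a $C_{12}$-dg-module, on which $x$ acts by $-\iota_x$ and $\xi$ acts by $\bar\xi_K-(\xi|_{F_1})\wedge(-)$.

The complex $\bar\bK\bL(K)$ is the Koszul resolution of the diagonal $S$-bimodule, tensored with $K$. Its augmentation to $K$ is a $\bar B$-linear quasi-isomorphism. In the other direction, $\bL\bar\bK(M)=Y\otimes M$ as a sheaf, where $Y=\bigwedge F_1^*\otimes S$ is the Koszul resolution of $\calO_X$. Apply \eqref{eq:conj} with $h=\mathrm{id}_{F_1}$. It shows that $\exp(-h^{Y,M})$ carries the tensor product differential to the differential of $\bL\bar\bK(M)$, and that $m\mapsto\exp(-h^{Y,M})(1\otimes m)$ is $C_{12}$-linear. This map is therefore a quasi-isomorphism $M\to\bL\bar\bK(M)$ of Clifford modules.

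Finally, let $K$ have finitely generated cohomology. It is quasi-isomorphic to its part in internal degrees $\ge j$ for $j\ll0$. The cohomology of $\bL(K)$ is finitely generated over $S$ and killed by $F_1^*$, hence coherent. Every Clifford module is the union of its coherent submodules, so the complexes with coherent total cohomology form a category equivalent to $\sfC_E(F_1,F_2)$.
\end{proof}

\begin{lem}
\label{lem:subbundle}
Let $Y$ be a subbundle of both $F_1$ and $F_2$. Let $F_1$ act on $M=\bigwedge(F_1/Y)^*$ by contraction, and let $F_2^\perp$ act by exterior multiplication. Then $\bK(M)\cong\calO_Y$.
\end{lem}

\begin{proof}
The complex $\bar\bK(M)$ is the Koszul resolution of $\Sym(Y^*)$ over $S$.
\end{proof}

\subsection{Products of Clifford modules}

Let $M$ be a $C_{12}$-dg-module and $M'$ a $C_{23}$-dg-module. Define $M\circledast M'$ to be the complex $M\otimes M'$, on which $x\in F_1$ and $\xi\in F_3^\perp$ act by
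\begin{equation}
\label{eq:product}
x_M+(p_2x)_{M'}\qquad\text{and}\qquad(\xi q_2)_M+\xi_{M'} .
\end{equation}
Their anticommutator is $\xi(q_2x)+\xi(p_2x)=\xi(x)$, so this is a $C_{13}$-dg-module. By \eqref{eq:conj}, $\exp(-h^{M,M'})$ is an isomorphism from the module defined by $p_2$ to the module defined by $p_2+h$.

Let $M''$ be a $C_{34}$-dg-module. Number the factors $B_1,M,M',M''$ by $0,1,2,3$, and put
\begin{align*}
a&=\exp\bigl((p_3q_2)^{13}\bigr):(M\circledast M')\circledast M''\to M\circledast(M'\circledast M''),\\
\mu&=\exp\bigl((p_2q_1)^{02}\bigr):\bK(M)\otimes_{B_2}\bK(M')\to\bK(M\circledast M').
\end{align*}

\begin{prop}
\label{prop:product}
The maps $a$ and $\mu$ are isomorphisms of dg-modules, independent of the projectors, and
\begin{equation}
\label{eq:coherence}
\bK(a)\circ\mu\circ(\mu\otimes1)=\mu\circ(1\otimes\mu).
\end{equation}
If $M$ and $M'$ are coherent and Tor-independent over $\calO_X$, the source of $\mu$ computes the derived tensor product.
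\end{prop}

\begin{proof}
On the source of $a$, elements $x\in F_1$ and $\xi\in F_4^\perp$ act by
\[
x_1+(p_2x)_2+(p_3x)_3,\qquad(\xi q_3q_2)_1+(\xi q_3)_2+\xi_3 .
\]
On its target they act by
\[
x_1+(p_2x)_2+(p_3p_2x)_3,\qquad(\xi q_2)_1+(\xi q_3)_2+\xi_3 .
\]
By \eqref{eq:conj} with $h=p_3q_2$, the map $a$ intertwines these actions.

Similarly, put $d_0=d_{B_1}+d_M+d_{M'}+\partial_M(p_1)$. On the source of $\mu$, the differential and the action of $\bar\xi$, for $\xi\in F_3^\perp$, are
\[
d_0+\partial_{M'}(p_2),\qquad\overline{\xi q_2q_1}+(\xi q_2)_1+\xi_2 .
\]
On its target they are
\[
d_0+\partial_{M'}(p_2p_1),\qquad\overline{\xi q_1}+(\xi q_2)_1+\xi_2 .
\]
Here \eqref{eq:conj} applies with $h=p_2q_1$.

Replace $p_2$ by $p_2+h$. The gluing maps of the source and target of $a$ have exponents $-h^{12}$ and $-h^{12}-(p_3h)^{13}$, and the exponent of $a$ changes by $-(p_3h)^{13}$. Replace instead $p_3$ by $p_3+h$. The gluing maps have exponents $-(hq_2)^{13}-h^{23}$ and $-h^{23}$, and the exponent of $a$ changes by $(hq_2)^{13}$. In each case the operators commute, so $a$ is compatible with gluing. The same computation, with all indices lowered by one, applies to $\mu$.

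The two sides of \eqref{eq:coherence} are products of commuting exponentials. Their exponents are
\[
(p_2q_1)^{02}+(p_3q_1)^{03}+(p_3q_2)^{13}
\]
and
\[
\bigl((p_3q_2q_1)^{03}+(p_3q_2)^{13}\bigr)+\bigl((p_2q_1)^{02}+(p_3p_2q_1)^{03}\bigr).
\]
They agree because $p_2+q_2=1$. The last assertion holds because the $B_2$-module $\bK(M')$ has a finite filtration with subquotients $B_2\otimes M'_j$.
\end{proof}

\subsection{Passing to the dual bundle}
\label{ss:dual}

Suppose that $E=E'\oplus E''$ and $F_i=F_i'\oplus F_i''$. Put
\[
E^\natural=E'\oplus(E'')^*,\qquad F_i^\natural=F_i'\oplus(F_i'')^\perp .
\]
The main case is $E'=0$; there we let $k$ denote the internal degree. If $E'\ne0$, we require modules on both sides to carry one more grading $k$, corresponding to dilation of the second summand. Linear functions on that summand have $k=1$, and those on $E'$ have $k=0$.

Let $M^\dagger$ be $M$ with its cohomological, internal and extra degrees changed by
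\[
(i,j,k)\mapsto(i+2k,\ j-2k,\ -k).
\]
This preserves parity and total degree. It turns $C_{12}$ into the Clifford algebra of the pair of subbundles
\[
F_1'\oplus(F_2'')^\perp,\qquad F_2'\oplus(F_1'')^\perp
\]
of $E^\natural$. The algebra of functions on the derived intersection of this pair is also that of the pair $(F_1^\natural,F_2^\natural)$. Applying Proposition~\ref{prop:K} to $M^\dagger$, we obtain an equivalence
\[
\bK^\natural:\sfC_E(F_1,F_2)\simto\sfD_{E^\natural}(F_1^\natural,F_2^\natural).
\]

\begin{prop}
\label{prop:dual}
There are natural isomorphisms
\[
\mu^\natural:\bK^\natural(M)\otimes_{B_2^\natural}\bK^\natural(M')\simto\bK^\natural(M\circledast M')
\]
for which Proposition~\ref{prop:product} holds, with the same associator $a$.
\end{prop}

\begin{proof}
Assume first that $E'=0$. Use the transpose $q_i^t$ as the projector onto $F_i^\perp$. Write \eqref{eq:product} for the subbundles $F_3^\perp,F_2^\perp,F_1^\perp$ of $E^*$, in this order. It says that $\xi\in F_3^\perp$ and $x\in F_1$ act on $M'^\dagger\circledast M^\dagger$ by
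\[
\xi_{M'}+(\xi q_2)_M\qquad\text{and}\qquad(p_2x)_{M'}+x_M .
\]
These are again the operators \eqref{eq:product}. So the flip is locally an isomorphism $M'^\dagger\circledast M^\dagger\cong(M\circledast M')^\dagger$.

Odd operators on different factors anticommute, so $(h^t)^{Y',Y}=-h^{Y,Y'}$. Replacing $p_2$ by $p_2+h$ replaces $q_2^t$ by $q_2^t-h^t$. Hence the two gluing maps coincide, and the flip is globally defined. The associator for $M''^\dagger,M'^\dagger,M^\dagger$ has exponent
\[
(q_2^tp_3^t)^{M'',M}=-(p_3q_2)^{M,M''},
\]
so the flips identify it with $a^{-1}$. We define $\mu^\natural$ as the map $\mu$ for $E^*$, composed with the flips on its source and target. Equation \eqref{eq:coherence} for $E^*$ is then the required identity.

In general, choose projectors preserving $E'$ and $E''$. Every dg-algebra above is the tensor product of a factor attached to $E'$ and a factor attached to $E''$. Every exponential factors in the same way, and the operators attached to $E'$ supercommute with those attached to $E''$. We take for $\mu^\natural$ the product of $\mu$ for $E'$ and the map just constructed for $E''$. The required identities are products of the corresponding identities for the two summands.

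For the last assertion, write $B_2^\natural=B'\otimes B''$ accordingly. Then $\bK^\natural(M)$ has a finite filtration by modules induced from $B'$ to $B_2^\natural$, and $\bK^\natural(M')$ has one by modules induced from $B''$. On subquotients, the derived tensor product over $B_2^\natural$ becomes a derived tensor product over $\calO_X$ of Tor-independent modules.
\end{proof}

\subsection{Subquotients}
\label{ss:windows}

Let $L\subset U\subset E$ be subbundles with $L\subset F_i\subset U$ for all $i$. Pullback along $U\to U/L$, followed by direct image along $U\hookrightarrow E$, defines a \emph{transition functor}
\[
\sfD_{U/L}(F_i/L,F_j/L)\to\sfD_E(F_i,F_j).
\]
The Clifford algebra for $U/L$ is a quotient of $C_{ij}$. The transition functor for $\sfC$ is restriction along this quotient map.

\begin{lem}
\label{lem:windows}
The functors $\bK$ and $\circledast$ commute with transition functors, transitively and compatibly with $a$ and $\mu$. The same holds for $\bK^\natural$ and $\mu^\natural$ if $L$ and $U$ respect the decomposition of $E$.
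\end{lem}

\begin{proof}
A projector $E\to F_i$ induces projectors on $U$ and on $U/L$. With these choices, the formulas for $\circledast$ and $a$ are the same for $E$, $U$ and $U/L$. If $M$ is a Clifford module for $U/L$, then
\[
\bK_U(M)=\Sym(U^*)\otimes_{\Sym((U/L)^*)}\bK_{U/L}(M).
\]
Restriction of functions gives quasi-isomorphisms from the algebras $B_i$ for $E$ to those for $U$, and hence a quasi-isomorphism $\bK_E(M)\to\bK_U(M)$. These maps intertwine the exponentials defining $\mu$ and the gluing maps. For $\bK^\natural$, note that $(U/L)^*=L^\perp/U^\perp$ is a subquotient of $E^*$ of the same kind, and argue on each summand.
\end{proof}

\section{Linear Koszul Duality and Convolution for Lattices}
\label{sec:convolution}

\subsection{Convolution categories}

A Tate vector space $V$ is the topological direct sum of a discrete space and a linearly compact space; an example is $\C(\!(z)\!)^n$. A lattice is an open linearly compact subspace. Its annihilator is a lattice in the continuous dual $V^*$.

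Let $\calG$ be a group ind-scheme acting on $V$, and let $P$ be an affine subgroup scheme. We assume that $\calG/P$ is a filtered union of $P$-stable projective schemes $X$. We also assume that, for each such $X$ and each $P$-stable lattice $F$, there are $P$-stable lattices $L\subset U$ such that the lattices $gF$, for $g\in X$, lie between $L$ and $U$ and form a subbundle of $(U/L)\times X$. These conditions hold for loop groups of reductive groups acting on $N(\!(z)\!)$, and for Kac--Moody groups acting on their completed Lie algebras \cite{Ma,Ku}.

Let $F_1,F_2$ be $P$-stable lattices. For $L$ small and $U$ large, $F_1/L$ and $gF_2/L$ are subbundles of $U/L$ over $X$. Put
\[
\sfD_V(F_1,F_2)=\varinjlim_{X,L,U}\sfD_{U/L}(F_1/L,\,gF_2/L).
\]
The colimit is taken along direct images in $X$ and the transition functors of \S\ref{ss:windows}. This is the usual definition of coherent sheaves on $[F_1/P]\times_{[V/\calG]}[F_2/P]$, by flat pullbacks and closed direct images; compare \cite[\S4]{CW}. Define $\sfC_V(F_1,F_2)$ in the same way.

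On a twisted product $X_1\ttimes X_2$ we have three families of lattices $F_1$, $g_1F_2$, $g_1g_2F_3$. There are flat maps $\pr_i$ from $[P\backslash X_1\ttimes X_2]$ to $[P\backslash X_i]$, and a proper multiplication map $m$ to some $X_3$. After transition to a common subquotient, convolution is given by
\[
K\star K'=Rm_*\bigl(\pr_1^*K\otimes^L_{B_2}\pr_2^*K'\bigr).
\]
Base change and the projection formula identify each bracketing of a triple convolution with the direct image of a triple tensor product on $X_1\ttimes X_2\ttimes X_3$. The associativity constraint comes from that of the tensor product. The unit $\mathbf 1$ of $\sfD_V(F,F)$ is $\calO_F$, placed over the base point $e\in\calG/P$.

\subsection{The duality}

Let $V=V'\oplus V''$ be a decomposition of representations, and consider lattices $F_i=F_i'\oplus F_i''$. Define $V^\natural$ and $F_i^\natural$ as in \S\ref{ss:dual}, with the same convention on the extra grading.

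\begin{thm}
\label{thm:main}
There are triangulated equivalences
\[
\kappa:\sfD_V(F_1,F_2)\simto\sfD_{V^\natural}(F_1^\natural,F_2^\natural)
\]
and natural isomorphisms $\kappa(K)\star\kappa(K')\cong\kappa(K\star K')$, compatible with the associativity constraints. In particular $\sfD_V(F,F)$ and $\sfD_{V^\natural}(F^\natural,F^\natural)$ are monoidally equivalent. If $V'=0$, then $\kappa(K\la1\ra)\cong\kappa(K)[-2]\la-1\ra$.
\end{thm}

\begin{proof}
Pairs $L\subset U$ which respect the decomposition are cofinal. Taking annihilators in the second summand matches them with the analogous pairs in $V^\natural$. By Proposition~\ref{prop:K}, \S\ref{ss:dual} and Lemma~\ref{lem:windows}, we get equivalences
\[
\sfD_V(F_1,F_2)\xleftarrow{\ \bK\ }\sfC_V(F_1,F_2)\xrightarrow{\ \bK^\natural\ }\sfD_{V^\natural}(F_1^\natural,F_2^\natural).
\]
Put $\kappa=\bK^\natural\circ\bK^{-1}$. The formula for shifts follows from the definition of $\dagger$.

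For Clifford modules put $M\star M'=Rm_*(\pr_1^*M\circledast\pr_2^*M')$. Locally in the flat topology, $X_1\ttimes X_2$ is a product and the two modules come from different factors. So they are Tor-independent, and the expression inside $Rm_*$ is exact in each variable.

The functor $\bK$ commutes with pullback. Locally on the target of $m$, it is obtained by tensoring with a free module and adding operators defined on that target. By the projection formula it commutes with $m_*$ and preserves $m_*$-acyclic modules. Using finite acyclic resolutions we obtain $Rm_*\bK\cong\bK Rm_*$. Thus $\mu$ induces an isomorphism
\[
\bK(M)\star\bK(M')\simto\bK(M\star M').
\]

As for $\sfD_V$, each bracketing of a triple convolution of Clifford modules is the direct image of the corresponding triple $\circledast$-product. So $a$ induces an associativity isomorphism. The base change and projection morphisms used here come from the adjunction between inverse and direct image. They therefore commute with $\bK$ and $\mu$, which are natural under pullback. Compatibility of $\bK$ with associativity is thus the direct image of \eqref{eq:coherence} from $X_1\ttimes X_2\ttimes X_3$.

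By Proposition~\ref{prop:dual} the same argument applies to $\bK^\natural$, with the same product and associativity isomorphism on $\sfC_V$. This proves the compatibility for $\kappa$. Finally, an equivalence compatible with products and associativity preserves units. Explicitly, both units correspond to the skyscraper sheaf at $e$ with zero Clifford action, by Lemma~\ref{lem:subbundle}.
\end{proof}

\section{Linear Koszul Duality and Coulomb Branches}
\label{sec:coulomb}

Let $G$ be a connected reductive group and $N$ a finite-dimensional representation. Take
\[
\calG=G(\!(z)\!)\rtimes\Gm,\quad P=G[\![z]\!]\rtimes\Gm,\quad V=N(\!(z)\!),\quad F=N[\![z]\!].
\]
Then $\sfD_V(F,F)$ is the monoidal category $\Coh(\calR_{G,N})$ of equivariant coherent sheaves on the derived space of triples, as in \cite{CW}.

The Koszul-perverse t-structure on the affine Grassmannian is the perverse coherent t-structure of \cite{AB}, applied to the total degree. By \cite[Theorem 1.1]{CW}, there is a unique t-structure on $\Coh(\calR_{G,N})$ for which direct image to $\mathrm{Gr}_G\times N[\![z]\!]$, followed by derived restriction to the zero section, is t-exact. Its heart is the monoidal category $\mathcal{KP}_{G,N}$. In our notation this composite is $\calO\otimes^L_{B_1}(-)$. By Proposition~\ref{prop:K}, $\bK(M)$ lies in a given half of the t-structure exactly when the complex underlying $M$ does.

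Suppose that $N\oplus N^*\cong N^\natural\oplus(N^\natural)^*$. By complete reducibility we can write $N=N'\oplus N''$ and $N^\natural=N'\oplus(N'')^*$. We work equivariantly for the separate dilations of the two summands. For $N'=0$ this is the equivariance used in \cite{CW}. Otherwise it adds one flavor grading, which does not enter the definition of the t-structure.

\begin{thm}
\label{thm:coulomb}
There is a t-exact monoidal equivalence $\Coh(\calR_{G,N})\cong\Coh(\calR_{G,N^\natural})$. It restricts to a monoidal equivalence $\mathcal{KP}_{G,N}\cong\mathcal{KP}_{G,N^\natural}$. The induced isomorphism of quantized $K$-theoretic Coulomb branches matches the canonical bases.
\end{thm}

\begin{proof}
The residue pairing identifies the dual of $N''(\!(z)\!)$ with $(N'')^*(\!(z)\!)\,dz$, and the annihilator of $N''[\![z]\!]$ with $(N'')^*[\![z]\!]\,dz$. The factor $dz$ is removed by composing loop rotation with a dilation of this summand. This change of the loop grading is monoidal and t-exact. So Theorem~\ref{thm:main} gives a monoidal equivalence.

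The $A$-module $\bK(M)$ is filtered by induced modules, and $d_{B_1}$ and $\partial_M(p_1)$ vanish modulo $E^*$. Hence, locally on the Grassmannian,
\[
\calO\otimes_A^L\bK(M)\cong\textstyle\bigwedge F_1^\perp\otimes M ,
\]
where the first factor is a nonzero free module of total degree zero. The analogous formula holds for $\bK^\natural$. Now write $\bK^\natural(M)\cong\bK(\widetilde M)$, where on the right $\bK$ is the functor for $V^\natural$. Restricting to the zero section, we see that $M^\dagger$ and $\widetilde M$ become locally isomorphic after tensoring with nonzero free modules of total degree zero. The perversity conditions are local, and they are unaffected by such tensor products and by $\dagger$. So $\kappa$ is t-exact. In particular it matches the simple objects of the hearts.
\end{proof}

For a quiver gauge theory, Theorem~\ref{thm:coulomb} says that the category and its canonical basis are unchanged when any set of arrows is reversed.

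\section{Category $\calO$ of the Double Loop Group}
\label{sec:O}

\subsection{Reminder on Kac--Moody groups and Hecke algebras}

From now on $\calG$ is the simply connected complete Kac--Moody group of a symmetrizable generalized Cartan matrix \cite{Ma,Ku}, and $P=B$ is its Borel subgroup. For the schemes $X$ we take finite unions of Schubert varieties. Let $T\subset B$ be the maximal torus, $\bbX$ its character lattice, and $W$ the Weyl group. The simple roots are linearly independent. We write $\nu\le\lambda$ if $\lambda-\nu$ is a sum of simple roots, and we fix $\rho\in\bbX$ taking the value $1$ on each simple coroot. ``Weight'' will always mean $T$-weight.

Let $V=\frakg$ be the Lie algebra, completed in the positive direction, with its lattices $\frakn\subset\frakb$. The invariant form identifies $V^*$ with $V$ and $\frakn^\perp$ with $\frakb$. We omit the index $V$, identify $\sfC$ with $\sfD$ by $\bK$, and often omit $\star$. The category
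\[
\sfO=\sfD(\frakn,\frakb)
\]
has a left action of $\sfD(\frakn,\frakn)$ and a right action of $\sfD(\frakb,\frakb)$.

The algebra $\calH$ is generated over $\Z[t^{\pm1}]$ by the group algebra of $\bbX$, with basis $\theta_\lambda$, and by elements $T_s$ for the simple reflections $s=s_\alpha$. The relations are the braid relations and
\begin{equation}
\label{eq:hecke}
(T_s+1)(T_s-t)=0,\qquad T_s\theta_\lambda-\theta_{s\lambda}T_s=(t-1)\frac{\theta_\lambda-\theta_{s\lambda}}{1-\theta_{-\alpha}} .
\end{equation}
The elements $T_w\theta_\lambda$ span $\calH$. In untwisted affine type, those with $\lambda$ of level zero span Cherednik's double affine Hecke algebra (without diagram automorphisms). Those with $\lambda$ in the integral Tits cone $\bbX^+$, the set of $W$-translates of dominant weights, span a subalgebra $\calH^+$. It is the generic Iwahori--Hecke algebra of the Langlands dual group over a local field, whose double cosets are indexed by $W^+=W\ltimes\bbX^+$ \cite{BKP,BGR}.

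\subsection{Objects attached to simple reflections}
\label{ss:rankone}

Let $\theta_\lambda$ also denote the skyscraper sheaf at $e$ with character $\lambda$ and zero Clifford action, in $\sfD(\frakn,\frakn)$ or $\sfD(\frakb,\frakb)$. Let $\delta\in\sfO$ be the skyscraper sheaf with trivial character and zero action. Left convolution with $\theta_\lambda$ is tensor product with $\C_\lambda$. Right convolution with it is tensor product with the line bundle $\calL(\lambda)$, whose weight at $w$ is $w\lambda$.

Fix $s=s_\alpha$, with minimal parabolic $P_s$, and put $X_s=P_s/B\cong\mathbb P^1$. We identify $B$-equivariant sheaves on $X_s$ with $P_s$-equivariant sheaves on $X_s^2$; the point $e$ corresponds to the diagonal $D$. As subquotient $E$ of $V$ we take the Levi quotient of $\mathrm{Lie}(P_s)$. On $X_s^2$ it has tautological subbundles $\frakn_i\subset\frakb_i$ for $i=1,2$. Put
\[
Q=\frakn_1(D)\cong\calO(-1,1).
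\]

Let $(\mathsf e,\mathsf h,\mathsf f)$ be an $\mathfrak{sl}_2$-triple with $\frakb_1\ni\mathsf e,\mathsf h$, and take $\frakb_2=\exp(u\,\mathrm{ad}\,\mathsf f)\frakb_1$. Then $\frakn_2$ is spanned by $\mathsf e-u\mathsf h-u^2\mathsf f$. For $u\neq0$, the space $\frakb_1\cap\frakb_2$ is spanned by $\mathsf e-u\mathsf h/2$ and the center of $E$. So the projection $\frakb_1\to\frakn_1$ along $\frakb_1\cap\frakb_2$ extends to a surjection $\sigma:\frakb_1\to Q$, whose kernel $Y$ is a subbundle of both $\frakb_1$ and $\frakb_2$. Likewise the natural map $\frakn_1\to E/\frakn_2$ extends to an embedding of bundles $\tau:Q\to E/\frakn_2$, with $\tau(\mathsf e/u)=\mathsf h+u\mathsf f$.

Let $(F_1,F_2)$ be one of the pairs $(\frakn,\frakn)$, $(\frakn,\frakb)$, $(\frakb,\frakb)$. Then $\tau\sigma$ induces the natural map $F_1\to E/F_2$. We therefore get Clifford modules
\[
\Omega_s=\textstyle\bigwedge Q^*,\qquad\calT_s=\Omega_s(-D).
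\]
Here $Q^*$ has bidegree $(-1,1)$, an element $x\in F_1$ acts by contraction with $\sigma(x)$, and $\xi\in F_2^\perp$ acts by multiplication with $\xi\tau$. These are Clifford versions of the braid group kernels of \cite{Ri,BR}.

An equivariant line bundle on $X_s$ is determined by its weights at $e$ and $s$. They are $(0,-\alpha)$ for $Q^*$ and $(\alpha,0)$ for $\calO(-D)$. Hence
\begin{equation}
\label{eq:linebundles}
Q^*\cong\C_{-\rho}\otimes\calL(\rho),\qquad
\calT_s\theta_{s\nu}\cong(\theta_\nu\calT_s)\bigl(\la\nu,\alpha^\vee\ra D\bigr).
\end{equation}

\begin{lem}
\label{lem:rankone}
\begin{enumerate}
\item We have $\calT_s\delta\cong\delta\calT_s$ and $\theta_\lambda\delta\cong\delta\theta_\lambda$.
\item In $\sfD(\frakn,\frakn)$ and in $\sfD(\frakb,\frakb)$, the object $\calT_s$ is invertible, with inverse $\Omega_s\la-1\ra$.
\item The objects $\theta_\nu\calT_s^{-1}$ and $\calT_s\theta_{s\nu}\la-1\ra$ are joined by a morphism whose cone is generated by objects $\theta_{\nu'}$ with $\nu'$ in the segment $[\nu,s\nu]$. If $\la\nu,\alpha^\vee\ra>0$, the endpoints do not occur.
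\item The classes of $\calT_s$ and $\theta_\lambda$ satisfy \eqref{eq:hecke}, with $t$ acting by $\la1\ra$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{eq:product}, convolution with $\delta$ on either side keeps the underlying complex and restricts the Clifford action.

(2) The object $\calT_s\star\Omega_s$ is the direct image, along the middle factor of $X_s^3$, of a vector bundle of rank four. In internal degrees $0$ and $2$ this bundle is $\calO(-1,-1,0)$ and $\calO(0,-1,-1)$, which have no direct image. In internal degree $1$ it has a subbundle $\calO(0,-2,0)$ with quotient $\calO(-1,0,-1)$. So the underlying complex of $\calT_s\star\Omega_s$ is the cone of a map $\calO(-1,-1)\to\calO$, placed in internal degree $1$.

Off $D$ there are local generators with $x\xi+\xi x=1$. Since they change the internal degree, the cohomology must vanish off $D$. The map therefore vanishes exactly on $D$, and its cone is $\calO_D$. The Clifford action on it is zero for degree reasons. All the line bundles involved are equivariant through $P_s\to\mathrm{PGL}_2$, so no twist by a character appears. Thus $\calT_s\star\Omega_s\cong\mathbf 1\la1\ra$. For $\Omega_s\star\calT_s$ the same argument gives the cone of a map $\calO(0,-2)\to\calO(1,-1)$, which is again $\calO_D$.

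(3), (4) For $n\in\Z$, the quotient of $(\theta_\nu\calT_s)(nD)$ by $(\theta_\nu\calT_s)((n-1)D)$ has two composition factors, $\theta_{\nu'}$ and $\theta_{\nu'}[1]\la1\ra$, where $\nu'=\nu-(n-1)\alpha$. Both claims follow from this, from \eqref{eq:linebundles}, and from $\calT_s^{-1}\la1\ra=\calT_s(D)$.
\end{proof}

For each $w\in W$ choose a reduced expression, and let $\calT_w$ be the corresponding product of objects $\calT_s$. We will see that the choice does not matter.

\begin{lem}
\label{lem:generation}
The objects $\calT_w\theta_\lambda$ generate $\sfD(\frakn,\frakn)$ and $\sfD(\frakb,\frakb)$. The objects $\calW_{w,\lambda}=\calT_w\theta_\lambda\delta$ generate $\sfO$.
\end{lem}

\begin{proof}
Equivariant Clifford modules on the Schubert cell of $w$ are determined by their fibers at $w$. The pairing between $F_1$ and $(wF_2)^\perp$ has rank $\ell(w)$. So the Clifford algebra at $w$, modulo its radical, is a matrix algebra of size $2^{\ell(w)}$. The Bott--Samelson map is an isomorphism over the cell, so the fiber of $\calT_w$ has dimension $2^{\ell(w)}$ and is the simple module. The stabilizer of $w$ is the semidirect product of $T$ and a pro-unipotent group. Hence every simple equivariant module on the cell is the restriction of a shift of one of the stated objects.

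Now argue by induction on $X$. If a cell is open in $X$, its derived category is the quotient of that of $X$ by the complexes supported on the complement. Those complexes are generated by modules on the reduced complement, as one sees by filtering by powers of its ideal.
\end{proof}

\subsection{Morphisms from $\delta$}

For $M\in\sfO$, let $H_e^\bullet(M)$ be the local cohomology at $e$ of the underlying complex.

\begin{lem}
\label{lem:weights}
Suppose that all weights of $H_e^\bullet(M)$ are $\le\lambda$ and have finite multiplicity. Then $\Hom^\bullet(\delta,M)$ is finite-dimensional, and it vanishes unless $\lambda\ge0$. If $\lambda=0$, it is isomorphic to $H_e^\bullet(M)^T$.
\end{lem}

\begin{proof}
Fix $X,L,U$, and consider the abelian category of equivariant quasi-coherent Clifford modules supported at $e$. The functor $\Gamma_e$ is right adjoint to its inclusion. Its derived functor computes ordinary local cohomology, since equivariant injectives are summands of averages of injectives. So there is a spectral sequence from $\mathrm{Ext}^\bullet(\delta,H_e^\bullet(M))$, computed in this category, to $\Hom^\bullet(\delta,M)$.

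The submodule generated by a homogeneous weight vector is obtained by applying $\mathrm{Lie}(B)$, the maximal ideal of $e$, and the Clifford generators. Apart from $\mathrm{Lie}(T)$, all of these strictly raise weights. For the Clifford generators this holds because their fibers at $e$ are $\frakn/L$ and $(U/\frakb)^*$. For the maximal ideal it holds because $\calG/B$ embeds in the projective space of a highest weight module, with $e$ mapping to the highest weight line. The dimension of the space of resulting operators of a given weight is bounded independently of $X,L,U$.

Let $N\subset I$ be an injective hull. Every nonzero weight vector of $I$ generates a submodule which meets $N$. So each weight of $I/N$ is strictly smaller than some weight of $N$. Also, after choosing a $T$-equivariant projection $I\to N$, a weight vector is determined by the projections of its images under the operators above. This bounds the multiplicities of $I$ in terms of those of $N$.

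Consequently, if the weights of $N$ are $\le\lambda$, then the $n$-th term of its minimal injective resolution has weights $\lambda-\beta$, with $\beta\ge0$ of height at least $n$. Their multiplicities are uniformly bounded. Morphisms from $\delta$ are vectors of weight zero, which gives the finiteness and the vanishing. If $\lambda=0$, the higher Ext groups vanish and every vector of weight zero in $N$ defines a morphism from $\delta$. These conclusions pass to the colimit over $X,L,U$.
\end{proof}

Let $M=M_1\cdots M_r\delta$, where each letter $M_j$ is $\theta_{\lambda_j}$, $\calT_{s_j}$ or $\calT_{s_j}^{-1}$. A \emph{gallery} is a sequence $\gamma=(v_0=e,v_1,\dots,v_r)$ in $W$ with $v_j=v_{j-1}$ at a letter $\theta_{\lambda_j}$, and $v_j\in\{v_{j-1},v_{j-1}s_j\}$ at the other letters. It is \emph{closed} if $v_r=e$. Put $\mathrm{wt}(\gamma)=\sum v_j\lambda_j$, the sum being over the letters $\theta_{\lambda_j}$.

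A \emph{fold} is a letter $\calT_{s_j}^{\pm1}$ with $v_j=v_{j-1}$. The gallery is \emph{admissible} if $v_js_j>v_j$ at every fold $\calT_{s_j}$, and $v_js_j<v_j$ at every fold $\calT_{s_j}^{-1}$. This combinatorics goes back to Deodhar \cite{De}. The cells in the next proof are also used, with a similar weight estimate, in \cite{Eb}.

\begin{lem}
\label{lem:galleries}
The complex $R\Gamma_e(M)$ is a successive extension of graded $T$-modules $H_\gamma$, indexed by the closed galleries. The weights of $H_\gamma$ are $\le\mathrm{wt}(\gamma)$ and have finite multiplicity. The multiplicity of $\mathrm{wt}(\gamma)$ is $2^f$ if $\gamma$ is admissible with $f$ folds, and is zero otherwise.
\end{lem}

\begin{proof}
The complex underlying $M$ is $R\pi_*\calE$, where $\pi$ is the map from the Bott--Samelson variety of the word $(s_j)$, and $\calE$ is a graded vector bundle. The $T$-fixed points of this variety are the galleries. Consider its attracting cells for a cocharacter which is positive on all simple roots. They are the successive differences of a filtration by closed subsets \cite{BB}. The cell of $\gamma$ maps to the Schubert cell of $v_r$. Hence $\pi^{-1}(e)$ is the union of the cells of closed galleries. Let $H_\gamma$ be the local cohomology of $\calE$ along the cell of $\gamma$.

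The cotangent weights at $\gamma$ are the roots $\beta_j=v_j\alpha_j$, where $\alpha_j$ is the simple root of $s_j$. The normal space $N_\gamma$ to the cell has the weights $-\beta_j$ with $\beta_j>0$. The cotangent space $N'_\gamma$ of the cell has the weights $\beta_j<0$. The character of $H_\gamma$ is that of
\[
\calE_\gamma\otimes\det N_\gamma\otimes\Sym(N_\gamma\oplus N'_\gamma).
\]
The symmetric algebra is generated in negative weights. In the first two factors, a letter $\theta_{\lambda_j}$ contributes $v_j\lambda_j$. Each other letter contributes two weights:
\[
\begin{array}{l|c|c|c}
&\text{fiber of }\calE&\text{total if }\beta_j>0&\text{total if }\beta_j<0\\ \hline
\text{no fold}&0,\ \beta_j&-\beta_j,\ 0&0,\ \beta_j\\
\text{fold }\calT_{s_j}&\beta_j,\ \beta_j&0,\ 0&\beta_j,\ \beta_j\\
\text{fold }\calT_{s_j}^{-1}&0,\ 0&-\beta_j,\ -\beta_j&0,\ 0
\end{array}
\]
All totals are $\le0$. Since $\beta_j>0$ exactly when $v_js_j>v_j$, the lemma follows.
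\end{proof}

\subsection{Exceptional collections}

A family $(M_i)$ indexed by a poset is \emph{exceptional} if $\Hom^\bullet(M_i,M_i)=\C$, and $\Hom^\bullet(M_i,M_j)=0$ unless $i\le j$. It is \emph{full} if it generates the category.

\begin{thm}
\label{thm:wakimoto}
The objects $\calW_{w,\lambda}$, for $w\in W$ and $\lambda\in\bbX$, form a full exceptional collection in $\sfO$. The order is lexicographic: first $\lambda$, then the Bruhat order on $w$. All the spaces $\Hom^\bullet$ in $\sfO$ are finite-dimensional.
\end{thm}

\begin{proof}
We have
\[
\Hom^\bullet(\calW_{u,\lambda},\calW_{u',\lambda'})\cong\Hom^\bullet(\delta,\ \theta_{-\lambda}\calT_u^{-1}\calT_{u'}\theta_{\lambda'}\delta).
\]
Every closed gallery has weight $\lambda'-\lambda$. By Lemmas~\ref{lem:weights} and~\ref{lem:galleries}, this space is finite-dimensional, and it vanishes unless $\lambda\le\lambda'$.

Let $\lambda=\lambda'$. An admissible gallery has no fold along $\calT_u^{-1}$, because the word is reduced and the first fold would have $v_js_j>v_j$. So the gallery reaches $u^{-1}$. It can return to $e$ only if $u$ is the product of a subword of the expression for $u'$, that is, if $u\le u'$. For $u=u'$ there is exactly one closed admissible gallery, and it has no folds. Fullness is Lemma~\ref{lem:generation}.
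\end{proof}

\begin{cor}
\label{cor:hecke}
Let $F=\frakn$ or $F=\frakb$. The objects $\calT_s\in\sfD(F,F)$ satisfy the braid relations, and $T_s\mapsto[\calT_s]$, $\theta_\lambda\mapsto[\theta_\lambda]$ defines an algebra isomorphism $\calH\simto K_0(\sfD(F,F))$. Convolution with $\delta$ identifies this group with $K_0(\sfO)$.
\end{cor}

\begin{proof}
Let $\calT_w'$ be defined by another reduced expression, and put $M=\calT_w'\delta$. Refine the order of Theorem~\ref{thm:wakimoto} to a total order. Let $i$ and $i'$ be the largest and smallest indices of the nonzero components of $M$ in the exceptional collection. Then $\Hom^\bullet(\calW_i,M)\neq0$ and $\Hom^\bullet(M,\calW_{i'})\ne0$. The preceding proof applies to arbitrary reduced expressions, so $i\le(w,0)\le i'$. Thus $M$ is a sum of shifts of $\calW_{w,0}$. Comparing graded ranks on the open cell gives $M\cong\calW_{w,0}$.

It follows that $\calT_w^{-1}\calT'_w$ has the same underlying complex as $\delta$, for either choice of $F$. Hence it is the unit. With Lemma~\ref{lem:rankone} we get the algebra map. It is surjective by Lemma~\ref{lem:generation}. It is injective because the spanning set $T_w\theta_\lambda$ maps to the basis $[\calW_{w,\lambda}]$ of $K_0(\sfO)$.
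\end{proof}

Let $\sfO^+\subset\sfO$ be generated by the $\calW_{w,\lambda}$ with $\lambda\in\bbX^+$, so that $K_0(\sfO^+)=\calH^+$. Each $x\in W^+$ is uniquely of the form $x=u\,\mathsf t_\lambda w^{-1}$. Here $\mathsf t_\lambda$ is translation by a dominant weight $\lambda$, $u\in W$, and $w$ is minimal in its coset $wW_\lambda$ modulo the stabilizer of $\lambda$. The \emph{standard object} attached to $x$ is
\[
\Delta_x=\calT_u\,\theta_\lambda\,\calT_w^{-1}\,\delta .
\]
Up to powers of $t$ and left--right conventions, $T_u\theta_\lambda T_w^{-1}$ is the expression for the double coset basis given by the Iwahori--Matsumoto relations \cite{BGR,Mu}. We will not use this fact.

\begin{thm}
\label{thm:standard}
The objects $\Delta_x$, for $x\in W^+$, form a full exceptional collection in $\sfO^+$. The order is lexicographic: first $\lambda$, then the reverse Bruhat order on $w$, then the Bruhat order on $u$.
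\end{thm}

\begin{proof}
Let $x'=u'\mathsf t_{\lambda'}w'^{-1}$. Convolving on the left with $\theta_{-\lambda}\calT_u^{-1}$ and on the right with $\calT_w$, and using Lemma~\ref{lem:rankone}(1), we get
\[
\Hom^\bullet(\Delta_x,\Delta_{x'})\cong\Hom^\bullet(\delta,\ \theta_{-\lambda}\calT_u^{-1}\calT_{u'}\theta_{\lambda'}\calT_{w'}^{-1}\calT_w\delta).
\]
If a gallery is at $v$ at the letter $\theta_{\lambda'}$, its weight is $v\lambda'-\lambda\le\lambda'-\lambda$. So the space vanishes unless $\lambda\le\lambda'$.

Let $\lambda=\lambda'$. Only closed admissible galleries with $v\in W_\lambda$ contribute. Such a gallery has no fold along $\calT_u^{-1}$, so $uv\le u'$. It has no fold along $\calT_{w'}^{-1}$ either, because $\ell(vw'^{-1})=\ell(v)+\ell(w')$. Since it returns to $e$, we have $w'\le w'v^{-1}\le w$. If $w=w'$, then $v=e$ and $u\le u'$. If also $u=u'$, there is one such gallery, without folds. So the collection is exceptional.

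To prove fullness, let $\calA_\nu$ be generated by the $\calW_{u,\nu}$ with $u\in W$. It is stable under left convolution with each $\calT_s^{\pm1}$, by the braid relations and Lemma~\ref{lem:rankone}(3) for the weight $0$. The same holds for the category generated by the $\Delta_{u\mathsf t_\lambda w^{-1}}$ with $\lambda,w$ fixed. By Lemma~\ref{lem:rankone}, right convolution with $\calT_s^{-1}$ maps $\calA_\nu$ into the category generated by the $\calA_{\nu'}$ with $\nu'\in[\nu,s\nu]$.

On the Tits cone consider the convex function
\[
n(\nu)=\sum_\beta\max(0,-\la\nu,\beta^\vee\ra),
\]
where $\beta$ runs over the positive real roots. For $\lambda$ dominant, $n(w\lambda)$ is the height of $\lambda-w\lambda$. Let $\Pi_w$ be the set of integral points in the convex hull of $\{y\lambda:y\le w\}$. Since $y\lambda\ge w\lambda$ for $y\le w$, the function $n$ attains its maximum on $\Pi_w$ only at $w\lambda$.

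We claim that, for $w$ minimal in $wW_\lambda$, the objects
\[
\theta_\lambda\calT_w^{-1}\delta\qquad\text{and}\qquad\calT_{w^{-1}}\theta_{w\lambda}\delta\la-\ell(w)\ra
\]
are joined by a chain of morphisms whose cones are generated by the $\calA_\nu$ with $\nu\in\Pi_w\setminus\{w\lambda\}$. This is clear for $w=e$. Otherwise write $w=s_\alpha y>y$, so that $\la y\lambda,\alpha^\vee\ra>0$, and convolve the chain for $y$ on the right with $\calT_{s_\alpha}^{-1}$. Lemma~\ref{lem:rankone}(3) for the weight $y\lambda$ extends it to the required endpoint. The old cones now involve segments $[\nu,s_\alpha\nu]$ with $\nu\in\Pi_y\setminus\{y\lambda\}$. Their endpoints lie in $\Pi_w$, which is stable under $s_\alpha$, and differ from $w\lambda$. By convexity of $n$, these segments avoid $w\lambda$. This proves the claim.

Induction on $n(w\lambda)$ now shows that the $\Delta_x$ and the $\calA_\nu$, for $\nu\in\bbX^+$, generate the same category.
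\end{proof}

\section{Linear Koszul Duality and the Iwahori--Matsumoto Involution}
\label{sec:IM}

\subsection{Image of the standard objects}

Apply Theorem~\ref{thm:main} with $V'=0$, and put
\[
\kappa_\rho(M)=\theta_\rho\star\kappa(M)\star\theta_{-\rho}.
\]
These equivalences are again compatible with convolution and associativity.

\begin{prop}
\label{prop:generators}
The functor $\kappa_\rho:\sfD(\frakn,\frakn)\to\sfD(\frakb,\frakb)$ sends $\theta_\lambda$ to $\theta_\lambda$ and $\calT_s$ to $\calT_s[-1]\la-1\ra$.
\end{prop}

\begin{proof}
By construction $\kappa$ commutes with tensoring by equivariant line bundles. This gives the first assertion.

We use the notation of \S\ref{ss:rankone}. Lemma~\ref{lem:subbundle}, applied to $(\frakb_1,\frakb_2)$, identifies $\Omega_s\in\sfD(\frakb,\frakb)$ with $\calO_Y$. The transpose of $\tau$ is a surjection $\frakb_2=\frakn_2^\perp\to Q^*$. Its kernel is $Y$, since $\mathsf e-u\mathsf h/2$ and the center are orthogonal to $\mathsf h+u\mathsf f$. Thus $(\frakb_2/Y)^*=Q$.

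The same lemma, applied to $(\frakb_2,\frakb_1)$, gives $\calO_Y\cong\bK^\natural(\bigwedge Q)$. Here $Q$ has bidegree $(1,-1)$, an element $x\in\frakn_1$ acts by multiplication with $\sigma(x)$, and $\xi\in\frakn_2^\perp$ acts by contraction with $\xi\tau$. As a Clifford module,
\begin{equation}
\label{eq:spinor}
\textstyle\bigwedge Q\cong\Omega_s\otimes Q[-1]\la-1\ra .
\end{equation}
The formula for shifts in Theorem~\ref{thm:main} now gives $\kappa(\Omega_s)\cong\Omega_s\otimes Q^*[-1]\la-1\ra$. Twist by $\calO(-D)$ and use \eqref{eq:linebundles}.
\end{proof}

Put $\sfO'=\sfD(\frakb,\frakn)$, and let $\delta'\in\sfO'$ be the structure sheaf of $\frakn$ over $e$. For $x=u\mathsf t_\lambda w^{-1}$ put $\Delta'_x=\calT_u\theta_\lambda\calT_w^{-1}\delta'$.

\begin{thm}
\label{thm:O}
The equivalence $\kappa_\rho:\sfO\simto\sfO'$ is compatible with the left and right actions by convolution. It satisfies $\kappa_\rho(M\la1\ra)\cong\kappa_\rho(M)[-2]\la-1\ra$, and
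\[
\kappa_\rho(\Delta_x)\cong\Delta'_x[d]\la d\ra,\qquad d=\ell(w)-\ell(u).
\]
In particular the $\Delta'_x$ form an exceptional collection, and the category they generate is Koszul dual to $\sfO^+$.
\end{thm}

\begin{proof}
Lemma~\ref{lem:subbundle} gives $\kappa(\delta)\cong\delta'$. Since $\theta_\rho$ commutes with $\delta$, we also have $\kappa_\rho(\delta)\cong\delta'$. Now apply Theorem~\ref{thm:main}, Proposition~\ref{prop:generators} and Theorem~\ref{thm:standard}.
\end{proof}

\subsection{Geometric realization of the involution}

The Iwahori--Matsumoto involution is the $\Z[t^{\pm1}]$-algebra automorphism of $\calH$ given by
\[
\mathrm{IM}(T_s)=-t\,T_s^{-1},\qquad\mathrm{IM}(\theta_\lambda)=\theta_{-\lambda}.
\]
To realize it we combine $\kappa_\rho$ with Grothendieck duality. In the Clifford description, the latter involves only the projective varieties $X$.

\begin{lem}
\label{lem:D}
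There is a monoidal equivalence $\bbD:\sfD(\frakn,\frakn)\simto\sfD(\frakn,\frakn)^{\mathrm{op}}$ which inverts both shifts and satisfies $\bbD(\theta_\lambda)\cong\theta_{-\lambda}$ and $\bbD(\calT_s)\cong\calT_s^{-1}$.
\end{lem}

\begin{proof}
For a Clifford module $M$ on $X$ put $\bbD(M)=R\mathcal{H}om_{\calO_X}(M,\omega_X^\bullet)$, where $\omega_X^\bullet$ is the equivariant dualizing complex \cite{AB}. For an odd operator $y$ write $y^t\phi=(-1)^{|\phi|}\phi\circ y$. Let $x$ act on $\bbD(M)$ by $-x^t$, and let $\xi$ act by $\xi^t$. The Clifford relations hold, since $y^tz^t\phi=-\phi\circ zy$. This is an anti-equivalence by Grothendieck duality, and it commutes with the functors defining the colimit.

The transposes of the operators \eqref{eq:product}, with these signs, are the operators \eqref{eq:product} for the dual modules. The transpose of $h^{M,M'}$ is $-h^{\bbD M,\bbD M'}$. Hence the inverse transposes of the gluing maps and of $a$ are the gluing maps and the associator of the dual modules. Moreover, the dualizing complex of a twisted product is the twisted product of the dualizing complexes, and duality commutes with proper direct images, transitively. So $\bbD$ is monoidal.

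The formula for $\theta_\lambda$ is clear. Let $\omega$ be the canonical bundle of $X_s$. Then $\bbD(\Omega_s)\cong\bigwedge Q\otimes\omega[1]$. Comparing weights gives $Q\otimes\omega\cong\calO(-D)$. By \eqref{eq:spinor} we get $\bbD(\Omega_s)\cong\calT_s\la-1\ra$, that is, $\bbD(\calT_s^{-1})\cong\calT_s$.
\end{proof}

\begin{thm}
\label{thm:IM}
For every symmetrizable Kac--Moody group, the functor
\[
\frakK=\kappa_\rho\circ\bbD:\sfD(\frakn,\frakn)\simto\sfD(\frakb,\frakb)^{\mathrm{op}}
\]
is a monoidal equivalence. Under the isomorphisms of Corollary~\ref{cor:hecke}, it induces the involution $\mathrm{IM}$ of $\calH$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:main}, Proposition~\ref{prop:generators} and Lemma~\ref{lem:D}, $\frakK$ is a monoidal equivalence with
\[
\frakK(M\la1\ra)\cong\frakK(M)[2]\la1\ra,\qquad
\frakK(\theta_\lambda)\cong\theta_{-\lambda},\qquad
\frakK(\calT_s)\cong\calT_s^{-1}[1]\la1\ra .
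\]
So the induced algebra map is $\Z[t^{\pm1}]$-linear and agrees with $\mathrm{IM}$ on the generators.
\end{proof}

\begin{thebibliography}{BGR}

\bibitem[AB]{AB} D.~Arinkin, R.~Bezrukavnikov, \emph{Perverse coherent sheaves}, Mosc. Math. J. \textbf{10} (2010).

\bibitem[BGR]{BGR} N.~Bardy-Panse, S.~Gaussent, G.~Rousseau, \emph{Iwahori--Hecke algebras for Kac--Moody groups over local fields}, Pacific J. Math. \textbf{285} (2016).

\bibitem[Be]{Be} R.~Bezrukavnikov, \emph{On two geometric realizations of an affine Hecke algebra}, Publ. Math. IH\'ES \textbf{123} (2016).

\bibitem[BR]{BR} R.~Bezrukavnikov, S.~Riche, \emph{Affine braid group actions on derived categories of Springer resolutions}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{45} (2012).

\bibitem[BY]{BY} R.~Bezrukavnikov, Z.~Yun, \emph{On Koszul duality for Kac--Moody groups}, Represent. Theory \textbf{17} (2013).

\bibitem[BB]{BB} A.~Bia{\l}ynicki-Birula, \emph{Some properties of the decompositions of algebraic varieties determined by actions of a torus}, Bull. Acad. Polon. Sci. \textbf{24} (1976).

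\bibitem[BFN]{BFN} A.~Braverman, M.~Finkelberg, H.~Nakajima, \emph{Towards a mathematical definition of Coulomb branches of $3$-dimensional $\mathcal N=4$ gauge theories, II}, Adv. Theor. Math. Phys. \textbf{22} (2018).

\bibitem[BKP]{BKP} A.~Braverman, D.~Kazhdan, M.~Patnaik, \emph{Iwahori--Hecke algebras for $p$-adic loop groups}, Invent. Math. \textbf{204} (2016).

\bibitem[CW]{CW} S.~Cautis, H.~Williams, \emph{Canonical bases for Coulomb branches of 4d $\mathcal N=2$ gauge theories}, arXiv:2306.03023.

\bibitem[DLM]{DLM} D.~Davis, I.~Losev, C.~Morton-Ferguson, \emph{A bar operation on the double affine Hecke algebra}, arXiv:2609.23866.

\bibitem[De]{De} V.~Deodhar, \emph{On some geometric aspects of Bruhat orderings. I}, Invent. Math. \textbf{79} (1985).

\bibitem[Eb]{Eb} J.~N.~Eberhardt, \emph{Coherent Soergel theory}, arXiv:2612.27587.

\bibitem[GG]{GG} H.~Garland, I.~Grojnowski, \emph{Affine Hecke algebras associated to Kac--Moody groups}, arXiv:q-alg/9508019.

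\bibitem[Ku]{Ku} S.~Kumar, \emph{Kac--Moody groups, their flag varieties and representation theory}, Progr. Math. \textbf{204}, Birkh\"auser, 2002.

\bibitem[Ma]{Ma} O.~Mathieu, \emph{Construction d'un groupe de Kac--Moody et applications}, Compositio Math. \textbf{69} (1989).

\bibitem[MR1]{MR1} I.~Mirkovi\'c, S.~Riche, \emph{Linear Koszul duality}, Compos. Math. \textbf{146} (2010).

\bibitem[MR2]{MR2} I.~Mirkovi\'c, S.~Riche, \emph{Iwahori--Matsumoto involution and linear Koszul duality}, arXiv:1301.4098.

\bibitem[Mu]{Mu} D.~Muthiah, \emph{On Iwahori--Hecke algebras for $p$-adic loop groups: double coset basis and Bruhat order}, Amer. J. Math. \textbf{140} (2018).

\bibitem[Na]{Na} D.~Naidu, \emph{Categorical Morita equivalence for group-theoretical categories}, Comm. Algebra \textbf{35} (2007).

\bibitem[Ri]{Ri} S.~Riche, \emph{Geometric braid group action on derived categories of coherent sheaves}, Represent. Theory \textbf{12} (2008).

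\bibitem[VV]{VV} M.~Varagnolo, E.~Vasserot, \emph{Double affine Hecke algebras and affine flag manifolds, I}, arXiv:0911.5328.

\end{thebibliography}

\end{document}
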